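\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\FF{{\mathbb F}}
\newcommand\sss{\mathbf{s}}
\newcommand\ppp{\mathbf{p}}
\newcommand\R{\mathcal{R}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}

\begin{document}
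\title{Square factors in dimensions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the greatest common divisor $\gamma$ of the dimensions of
the projective modules over a finite-dimensional Hopf algebra $A$ in
characteristic zero. The square of every prime divisor of $\gamma$ is shown to
divide $\dim A$. There is a parallel result for $\ZZ$-gradings: the Hilbert
series of $A$ is a monomial times a product of cyclotomic polynomials, and the
coefficient of the monomial has the same prime divisors as $\dim A$.
Consequently a Hopf algebra of square-free dimension has $\gamma=1$, has only
finitely many automorphisms, and has no proper degenerations. It is semisimple
whenever it or its dual has the Chevalley property.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Every Hopf algebra $A$ of finite dimension $d$ has a distinguished divisor of
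$d$, namely the greatest common divisor $\gamma$ of the dimensions of its
projective modules. Grinberg, Huang and Reiner \cite{GHR} found that $\gamma$
governs the critical groups of $A$-modules, and asked what it says about the
structure of $A$ \cite[Question 5.2]{GHR}. For a group algebra in
characteristic $p$, they showed that $\gamma$ is the order of a Sylow
$p$-subgroup. There $\gamma$ and $d/\gamma$ are coprime.

This paper shows that in characteristic zero the opposite happens, for every
Hopf algebra.

\begin{theorem}
\label{gcd-theorem}
Every odd prime dividing $d$ also divides $d/\gamma$. If $d$ is even, then
$d/\gamma$ is even or $4$ divides $d$. In particular, $p^2$ divides $d$ for
every prime $p$ that divides $\gamma$.
\end{theorem}

The proof, in Section~\ref{gcd-section}, compares $d$ and $d/\gamma$ through
the canonical element of $A\otimes A^*$. After some preparation in
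Section~\ref{hopf-section}, we show in Section~\ref{roots-section} that its
eigenvalues are roots of unity whose orders involve only primes dividing
$d/\gamma$. Section~\ref{rotation-section} goes in the other direction, from
primes dividing $d$ to these orders.

Section~\ref{graded-section} applies the same two steps to a graded Hopf
algebra $A=\bigoplus_{j\in\ZZ}A_j$. Degrees of both signs are allowed, so $A_0$
need not be a Hopf subalgebra, and the Nichols--Zoeller theorem does not apply
to it. The role of $d/\gamma$ is now taken by $c:=\dim A_{j_0}$, where $j_0$ is
the lowest degree that occurs.

\begin{theorem}
\label{graded-theorem}
For a $\ZZ$-graded Hopf algebra $A$, one has
\[
\sum_{j}(\dim A_j)\,t^j \;=\; c\,t^{j_0}\,\Phi_{k_1}(t)\cdots\Phi_{k_r}(t)
\]
for some cyclotomic polynomials $\Phi_{k_i}$ with $k_i\ge2$. Furthermore $c$
and $d$ have the same prime divisors.
\end{theorem}

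Both theorems bear on Andruskiewitsch's question of whether a Hopf algebra of
square-free dimension must be semisimple \cite[Question 6.5]{Andruskiewitsch}.
The answer is known to be yes in prime dimension (Zhu \cite{Zhu}), for pointed
Hopf algebras (Andruskiewitsch and Natale \cite{AN}), and, by recent work, in
dimension $pq$ (Zhen, Liu and Yu \cite{ZLY}) and for quasitriangular Hopf
algebras (Bao, Yu and Zheng \cite{BYZ}). Section~\ref{squarefree-section}
proves the following, with no restriction on the number of prime factors.

\begin{theorem}
\label{squarefree-theorem}
Assume that $d$ is square-free.
\begin{enumerate}
\item[(i)] One has $\gamma=1$.
\item[(ii)] Every $\ZZ$-grading of $A$ is trivial, and $A$ has no nonzero
nilpotent Hopf ideal.
\item[(iii)] The automorphism group of $A$ is finite, and the $\GL_d$-orbit of
$A$ in the variety of $d$-dimensional Hopf algebras is closed.
\item[(iv)] If $A$ or $A^*$ has the Chevalley property, then $A$ is semisimple.
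\end{enumerate}
\end{theorem}

Here the \emph{Chevalley property} means that the Jacobson radical is a Hopf
ideal. Thus (iv) extends the theorem of Andruskiewitsch and Natale from group
algebras to arbitrary Hopf algebras as coradicals.

Section~\ref{squarefree-section} also records a consequence for the matrix
$L_V$ of \cite{GHR}, whose cokernel is $\ZZ\oplus K(V)$, with $K(V)$ the
critical group of the $A$-module $V$.

\begin{corollary}
\label{critical-corollary}
If $K(V)$ is finite, then the single matrix $L_V$ determines the odd prime
divisors of $\dim A$. Each of them divides the product of the nonzero
eigenvalues of $L_V$.
\end{corollary}

These results stop short of a full answer to either question. We do \emph{not}
prove that $\gamma=1$ forces semisimplicity, which by
Theorem~\ref{squarefree-theorem}(i) would settle the square-free problem. This
and the other remaining gaps are stated as
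Questions~\ref{two-question}, \ref{gamma-question} and~\ref{stable-question}.
None of \cite{Zhu,AN,ZLY,BYZ} is used in the proofs.

\subsection{Notations and standing assumptions}
Let $\FF$ be an algebraically closed field of characteristic zero. All Hopf
algebras and modules are finite-dimensional over $\FF$. The Hopf algebra $A$
has coproduct $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, counit $\epsilon$ and
antipode $\alpha$, and we write $\sigma:=\alpha^2$. Its simple modules are
$S_1,\ldots,S_{\ell+1}$, with projective covers $P_1,\ldots,P_{\ell+1}$. Set
\[
d:=\dim A,\qquad \gamma:=\gcd(\dim P_1,\ldots,\dim P_{\ell+1}),\qquad
\delta:=d/\gamma .
\]

A \emph{grading} of $A$ is a decomposition $A=\bigoplus_{j\in\ZZ}A_j$ for which
all five structure maps preserve degree. It is \emph{trivial} if $A=A_0$.
Given a grading and an indeterminate $t$, let
\[
H(t):=\sum_j(\dim A_j)\,t^j=c\,t^{j_0}+(\text{higher terms}),
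\]
and let $\beta$ be the Hopf automorphism of $A\otimes\FF[t^{\pm1}]$ that acts
on $A_j$ by $t^j$. Statements about graded Hopf algebras apply to every $A$
through its trivial grading, for which $c=d$ and $\beta=\id$.

The ring of algebraic integers in $\FF$ is $\overline{\ZZ}$, and $\pp,\qq$
denote prime ideals of $\overline{\ZZ}$ lying over the rational primes $p,q$.
Multiplicities of eigenvalues are always algebraic multiplicities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite-dimensional Hopf algebras}
\label{hopf-section}

\subsection{Dividing the regular module by $\gamma$}
Recall from \cite[\S2]{GHR} that $A\otimes A\cong A^{\oplus d}$ as $A$-modules,
and that $[A]=\sum_i(\dim P_i)[S_i]$ in the Grothendieck ring $G_0(A)$. Define
\[
V_0:=\bigoplus_{i=1}^{\ell+1}S_i^{\oplus(\dim P_i)/\gamma},
\]
so that $\gamma[V_0]=[A]$. Since $G_0(A)$ is torsion-free, one obtains the
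following.

\begin{lemma}
\label{V0-lemma}
The module $V_0$ has dimension $\delta$ and contains every simple module. For
all $n\ge1$ one has $[V_0^{\otimes n}]=\delta^{n-1}[V_0]$ in $G_0(A)$.
\end{lemma}

\begin{example}
\label{Taft-example}
The Taft algebra of dimension $k^2$ has $\gamma=\delta=k$. The Nichols Hopf
algebra $\FF[\ZZ/2\ZZ]\ltimes\bigwedge[x_1,\ldots,x_m]$ has $\gamma=2^m$ and
$\delta=2$. See \cite[\S5]{GHR} for both. The first shows that $p^2$ cannot be
replaced by $p^3$ in Theorem~\ref{gcd-theorem}, and the second that $\gamma$
need not divide $\delta$.
\end{example}

\begin{example}
The small quantum group $u_\omega(\mathfrak{sl}_2)$, at a root of unity
$\omega$ of odd order $k>1$, has $d=k^3$ and $\gamma=k$. Placing its two
nilpotent generators in degrees $1$ and $-1$ gives
\[
H(t)=k\,t^{1-k}(1+t+\cdots+t^{k-1})^2 .
\]
Here $c=k$, while $\delta=k^2$.
\end{example}

\subsection{The canonical element}
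Choose dual bases $\{h_i\}$ of $A$ and $\{h^i\}$ of $A^*$, and let
\[
\R:=\sum_i h_i\otimes h^i\ \in A\otimes A^* .
\]
The algebra $A\otimes A^*$ is isomorphic to $\End_\FF(A)$ under convolution
$*$, with $\R$ corresponding to $\id_A$. Thus $\R$ is invertible, its inverse
corresponding to $\alpha$. The definition of the product in $A^*$ gives
\begin{equation}
\label{coproduct-of-R}
(\Delta\otimes\id)(\R)=\R_{13}\R_{23}.
\end{equation}
By the \emph{eigenvalues} of $\R$ we mean those of left multiplication by $\R$
on $A\otimes A^*$. They include its eigenvalues on $V\otimes U$ for any
$A$-module $V$ and $A^*$-module $U$.

For a graded $A$, define an operator $X$ on $A\otimes A^*\otimes\FF[t^{\pm1}]$
by
\[
X(h\otimes f):=\R\cdot(\beta(h)\otimes f).
\]
Since $\beta$ is an algebra automorphism, induction on $k$ shows that
\begin{equation}
\label{X-power}
X^k(1\otimes1)\quad\text{corresponds to}\quad
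\Pi_k:=\id*\beta*\beta^2*\cdots*\beta^{k-1}.
\end{equation}

\subsection{The square of the antipode}
We need two formulas of Radford. There are grouplike elements $a\in A$ and
$\eta\in A^*$, and an integral $\lambda\in A^*$ whose bilinear form
$\lambda(xy)$ on $A$ is nondegenerate, such that
\begin{align}
\sigma^2(h)&=a\,(\eta\rightharpoonup h\leftharpoonup\eta^{-1})\,a^{-1},
\label{Radford-fourth}\\
\lambda(xy)&=\lambda\bigl(\sigma(y\leftharpoonup\eta)\,x\bigr);
\label{Radford-Nakayama}
\end{align}
see \cite{Radford76} and \cite[Thm.~3]{Radford94}. Here
$\eta\rightharpoonup h=\sum h_{(1)}\eta(h_{(2)})$ and
$h\leftharpoonup\eta=\sum\eta(h_{(1)})h_{(2)}$. Other conventions replace $a$
or $\eta$ by its inverse, which will not matter.

The two conjugations in \eqref{Radford-fourth} commute. Hence $\sigma$ has
finite order, and the order of $\sigma^2$ divides the least common multiple of
the orders of $a$ and $\eta$. For a prime $p$, factor
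\begin{equation}
\label{sigma-factorization}
\sigma=\tau\rho
\end{equation}
into powers of $\sigma$, with $\tau$ of $p$-power order and $\rho$ of order
prime to $p$. Part (ii) of the next lemma is modelled on a congruence of Ng
\cite{Ng} for dimension $pq$.

\begin{lemma}
\label{tau-lemma}
Assume that neither $A$ nor $A^*$ has a grouplike element of order $p$.
\begin{enumerate}
\item[(i)] If $p$ is odd, then $\tau=\id$.
\item[(ii)] If $p=2$, then $\tau^2=\id$ and $\Tr(\tau)\equiv d\bmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orders of $a$ and $\eta$ are prime to $p$, so the order of $\sigma^2$ is
too. This gives (i) and the first assertion in (ii).

Now let $p=2$, and let $A_-$ be the $(-1)$-eigenspace of $\tau$. Since
$d-\Tr(\tau)=2\dim A_-$, it remains to show that $\dim A_-$ is even. Set
$\nu(y):=\sigma(y\leftharpoonup\eta)$. The map $y\mapsto y\leftharpoonup\eta$
has odd order and commutes with $\sigma$. Therefore $\nu=\tau\nu'$, where
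$\nu'$ has odd order and commutes with $\tau$. In particular $\tau$ is a power
of $\nu$.

Applying \eqref{Radford-Nakayama} twice shows that $\nu$ preserves the form
$\lambda(xy)$. Hence so does $\tau$, and the form is nondegenerate on $A_-$.
Taking Gram determinants in \eqref{Radford-Nakayama} on $A_-$ now gives
\[
1=\det(\nu|_{A_-})=(-1)^{\dim A_-}\det(\nu'|_{A_-}).
\]
The last factor is a root of unity of odd order, so $\dim A_-$ is even.
\end{proof}

\subsection{Adjoining a grouplike element}
\label{adjoining-subsection}
Suppose $\sigma=\tau\rho$ with $\tau$ and $\rho$ powers of $\sigma$, and let
$e$ be the order of $\rho$. Form the skew group ring
\[
\widehat A:=A\rtimes\langle g\rangle,\qquad g^e=1,\qquad
ghg^{-1}=\rho(h)\ \text{ for }h\in A .
\]
It is a Hopf algebra, with $A$ as a Hopf subalgebra and $g$ grouplike. The
automorphism $\tau$ extends to $\widehat A$ by fixing $g$. A grading of $A$
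extends to $\widehat A$ by giving $g$ degree $0$.

\begin{lemma}
\label{adjoining-lemma}
The squared antipode of $\widehat A$ is $h\mapsto g\tau(h)g^{-1}$. On passing
from $A$ to $\widehat A$, each of $d$, $c$, $H(t)$ and $\Tr(\tau)$ is
multiplied by $e$, while $\delta$ is replaced by a divisor of $e\delta$.
\end{lemma}

\begin{proof}
Both automorphisms in the first assertion fix $g$ and restrict to $\sigma$ on
$A$. The claims on $d,c,H(t),\Tr(\tau)$ follow from
$\widehat A=\bigoplus_{i=0}^{e-1}Ag^i$. This decomposition also shows that
projective $\widehat A$-modules restrict to projective $A$-modules, so that
their dimensions are divisible by $\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvalues of the canonical element}
\label{roots-section}

The idea of this section is that the action of $\R$ on $V^{\otimes n}\otimes U$
has an $n^{th}$ root whose field of definition does not depend on $n$. This
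restricts the multiplicities of its eigenvalues.

\subsection{Roots of operators}
The first lemma is a familiar identity from the theory of transfer matrices.

\begin{lemma}
\label{root-lemma}
Let $Y$ be an operator on $V\otimes U$, for vector spaces $V,U$ over a field
$K$. Let $Y_i$ be the operator on $V^{\otimes n}\otimes U$ given by $Y$ on the
$i^{th}$ copy of $V$ and on $U$. Then $Y_1Y_2\cdots Y_n=E^n$ for some
$K$-linear operator $E$.
\end{lemma}

\begin{proof}
Let $C$ permute the copies of $V$ cyclically, so that $CY_iC^{-1}=Y_{i+1}$ for
$i<n$. Then $E:=Y_1C$ has $E^n=Y_1Y_2\cdots Y_nC^n$, and $C^n=\id$.
\end{proof}

Let $K$ be a finitely generated field of characteristic zero. We use two
standard facts about $K$.
\begin{itemize}
\item The algebraic closure $K_0$ of $\QQ$ in $K$ is a number field.
\item An element of $K^\times$ that is a $q^{th}$ power in $K$ for infinitely
many primes $q$ is a root of unity.
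\end{itemize}
For the second, write $K$ as the fraction field of a finitely generated normal
domain. Such an element has trivial divisor, so it and its $q^{th}$ roots are
units of that domain. The unit group is finitely generated
\cite[Chap.~2, \S7]{Lang}, so the element has finite order.

\begin{lemma}
\label{arithmetic-lemma}
Let $E$ be a square matrix over $K$, and let $z\in K^\times$ have multiplicity
$m$ as an eigenvalue of $E^n$.
\begin{enumerate}
\item[(i)] The element $z^m$ is an $n^{th}$ power in $K$.
\item[(ii)] If $n$ is a power of the prime $p$, and $z$ is a root of unity
whose order is divisible by $p$, then $n$ divides $m\cdot[K_0:\QQ]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generalized $z$-eigenspace of $E^n$ is defined over $K$, is stable under
$E$, and has dimension $m$. Let $E'$ be the restriction of $E$ to it. Then
$(\det E')^n=z^m$, proving (i).

For (ii), each eigenvalue $\mu$ of $E'$ satisfies $\mu^n=z$, so it is a root of
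unity of order divisible by $pn$. Hence $K(\mu)$ contains a primitive
$(pn)^{th}$ root of unity $\omega$. Every irreducible factor over $K$ of the
characteristic polynomial of $E'$ therefore has degree divisible by
$[K(\omega):K]=[K_0(\omega):K_0]$, and so $[K_0(\omega):K_0]$ divides $m$.
Finally, $[\QQ(\omega):\QQ]=n(p-1)$ divides $[K_0(\omega):K_0]\,[K_0:\QQ]$.
\end{proof}

\subsection{The spectrum}
Taking determinants to show that eigenvalues are roots of unity goes back to
Vafa \cite{Vafa}, and to Etingof and Gelaki \cite{EG} for Hopf algebras. The
additional point below is the control over which primes occur in their orders.

\begin{proposition}
\label{X-spectrum}
For a graded $A$, every eigenvalue of $X$ has the form $\zeta t^k$, with
$k\in\ZZ$ and $\zeta$ a root of unity. Every prime dividing the order of
$\zeta$ divides $c$.
\end{proposition}

\begin{proof}
Choose a finitely generated field $K$ containing $t$, the structure constants
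of $A$ in a homogeneous basis, and the eigenvalues of $X$. These eigenvalues
are nonzero, since $X$ is invertible.

Apply Lemma~\ref{root-lemma} with $V=A$, $U=A^*$ and $Y=X$. The map $\beta$ on
one copy of $A$ commutes with $\R$ acting on any other copy together with
$A^*$. So by \eqref{coproduct-of-R},
\[
X_1X_2\cdots X_n=\R\circ(\beta^{\otimes n}\otimes\id)
\quad\text{on }A^{\otimes n}\otimes A^*,
\]
where $A$ acts on $A^{\otimes n}$ through the coproduct. The map
$h\otimes v\mapsto\sum h_{(1)}\otimes h_{(2)}v$ is a degree-preserving
$A$-module isomorphism from $A\otimes A^{\otimes(n-1)}$, with $A$ acting on the
first factor alone, to $A^{\otimes n}$. Hence $X\otimes\beta^{\otimes(n-1)}$ is
conjugate to $E^n$, for some operator $E$ defined over $K$.

Fix a coset of $t^{\ZZ}$ in $K^\times$ that contains an eigenvalue of $X$. Let
$z_0$ be the eigenvalue in this coset for which no $z_0t^{-i}$ with $i>0$ is an
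eigenvalue, and let $m_0$ be its multiplicity. Set $\zeta:=z_0t^{-j_0}$. The
lowest term of $H(t)^{n-1}$ is $c^{n-1}t^{j_0(n-1)}$. Thus
$z_0t^{j_0(n-1)}=\zeta t^{j_0n}$ has multiplicity exactly $m_0c^{n-1}$ for
$X\otimes\beta^{\otimes(n-1)}$. In other words,
\begin{equation}
\label{extreme-multiplicity}
\zeta\text{ is an eigenvalue of }(t^{-j_0}E)^n\text{ with multiplicity }
m_0c^{n-1}.
\end{equation}

First take $n=q$, a prime not dividing $m_0c$. Then
Lemma~\ref{arithmetic-lemma}(i) shows that $\zeta$ is a $q^{th}$ power in $K$.
This holds for infinitely many $q$, so $\zeta$ is a root of unity. Every
eigenvalue in the chosen coset therefore has the form $\zeta t^k$.

Now let $p$ divide the order of $\zeta$, and take $n=p^j$. By
Lemma~\ref{arithmetic-lemma}(ii), $p^j$ divides $m_0c^{n-1}[K_0:\QQ]$. As $j$
is arbitrary, $p$ divides $c$.
\end{proof}

The characteristic polynomial of $X$ has coefficients in $\FF[t^{\pm1}]$.
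Setting $t=1$ shows that the eigenvalues of $\R$ are precisely the roots of
unity $\zeta$ in Proposition~\ref{X-spectrum}. This justifies the following
variant of the quasi-exponent of \cite{EG}, with $\R$ in place of the Drinfeld
element.

\begin{definition}
Let $N=N(A)$ be the least positive integer for which $\R^N$ is unipotent.
\end{definition}

\begin{proposition}
\label{Lagrange-prop}
Let $p$ be a prime dividing $N$.
\begin{enumerate}
\item[(i)] For every grading of $A$, the prime $p$ divides $c$.
\item[(ii)] The prime $p$ divides $\delta$.
\end{enumerate}
Furthermore, the order of every grouplike element of $A$ or $A^*$ divides $N$.
\end{proposition}

\begin{proof}
Assertion (i) follows from Proposition~\ref{X-spectrum}.

For (ii), choose an eigenvalue $\zeta$ of $\R$ whose order is divisible by $p$.
A composition series of $V$ makes $\R$ block-triangular on $V\otimes A^*$, so
its characteristic polynomial there depends only on $[V]$ in $G_0(A)$. By
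Lemma~\ref{V0-lemma}, $\zeta$ therefore has some multiplicity $m_0>0$ on
$V_0\otimes A^*$, and multiplicity $m_0\delta^{n-1}$ on
$V_0^{\otimes n}\otimes A^*$.

Let $K$ be generated by $\zeta$ and the structure constants of $A$ and $V_0$.
By \eqref{coproduct-of-R} and Lemma~\ref{root-lemma}, the action of $\R$ on
$V_0^{\otimes n}\otimes A^*$ has an $n^{th}$ root over $K$. Taking $n=p^j$ in
Lemma~\ref{arithmetic-lemma}(ii), we find that $p^j$ divides
$m_0\delta^{n-1}[K_0:\QQ]$ for all $j$. Hence $p$ divides $\delta$.

Lastly, a grouplike $g\in A$ defines a one-dimensional $A^*$-module $U$, and
$\R$ acts on $A\otimes U\cong A$ as left multiplication by $g$. So $g^N$ is
unipotent and of finite order, which forces $g^N=1$. The argument for $A^*$ is
symmetric.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rotations and their traces}
\label{rotation-section}

McKay \cite{McKay} proved Cauchy's theorem by rotating the $p$-tuples of group
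elements whose product is the identity. Kashina, Sommerh\"auser and Zhu
\cite{KSZ} adapted this argument to semisimple Hopf algebras. We use the same
rotation, in the form of the cyclic operator of Connes and Moscovici
\cite{CM}. Its traces are versions of the indicators studied by Kashina,
Montgomery and Ng \cite{KMN} and by Shimizu \cite{Shimizu}. Without
semisimplicity these traces need not be periodic, and we will instead
interpolate them by polynomials.

Throughout this section, assume that $A$ is graded, possibly trivially, and
that
\begin{equation}
\label{almost-pivotal}
\sigma(h)=g\,\tau(h)\,g^{-1}\qquad\text{for all }h\in A,
\end{equation}
where $g\in A_0$ is grouplike and $\tau$ is a degree-preserving Hopf
automorphism with $\tau^2=\id$.

\begin{definition}
For $n\ge2$, define a degree-preserving operator $E_n$ on $A^{\otimes(n-1)}$ by
\[
E_n(h_1\otimes\cdots\otimes h_{n-1}):=
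\alpha(h_1)\cdot(h_2\otimes\cdots\otimes h_{n-1}\otimes g),
\]
where $A$ acts through the coproduct. Its graded trace is
$\nu_n(t):=\Tr\bigl(E_n\circ\beta^{\otimes(n-1)}\bigr)$.
\end{definition}

\begin{proposition}
\label{rotation-prop}
For all $n\ge2$, one has
\begin{enumerate}
\item[(i)] $E_n^{\,n}=\tau^{\otimes(n-1)}$, and
\item[(ii)] $\nu_n(t)$ is the trace of the operator
$h\mapsto\Pi_{n-1}\bigl(\alpha\beta(h)\bigr)\,g$ on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For an $A$-module $M$, write $M_A:=M/(\ker\epsilon)M$. The antipode axioms
show that $(V\otimes U)_A$ is the quotient of $V\otimes U$ by the relations
\begin{equation}
\label{coinvariant-relations}
bv\otimes u=v\otimes\alpha(b)u\qquad(b\in A,\ v\in V,\ u\in U).
\end{equation}
In particular $u\mapsto1\otimes u$ is an isomorphism $U\to(A\otimes U)_A$,
whose inverse sends $h\otimes u$ to $\alpha(h)u$.

Define $\varphi(h):=\sigma(h)g=g\tau(h)$, so that
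$\varphi(bh)=\sigma(b)\varphi(h)$. The map $h\otimes u\mapsto u\otimes\varphi(h)$
sends $bh\otimes u-h\otimes\alpha(b)u$ to
\[
u\otimes\alpha\bigl(\alpha(b)\bigr)\varphi(h)-\alpha(b)u\otimes\varphi(h),
\]
which vanishes in $(U\otimes A)_A$ by \eqref{coinvariant-relations}. Taking
$U=A^{\otimes(n-1)}$, we obtain an operator on $(A^{\otimes n})_A$, namely
\[
h_0\otimes h_1\otimes\cdots\otimes h_{n-1}\longmapsto
h_1\otimes\cdots\otimes h_{n-1}\otimes\varphi(h_0).
\]
Under the isomorphism $U\cong(A\otimes U)_A$ this operator is $E_n$, because
$\varphi(1)=g$. Its $n^{th}$ power is induced by
$\varphi^{\otimes n}=g\cdot\tau^{\otimes n}$. Since $g$ acts trivially on
$(A^{\otimes n})_A$ and $\tau(1)=1$, assertion (i) follows.

(ii) Writing $z:=\alpha\beta(h_1)$, the operator
$E_n\circ\beta^{\otimes(n-1)}$ sends $h_1\otimes\cdots\otimes h_{n-1}$ to
\[
\sum z_{(1)}\beta(h_2)\otimes\cdots\otimes z_{(n-2)}\beta(h_{n-1})\otimes
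z_{(n-1)}g .
\]
Take the partial trace over the last tensor factor, then over the one before
it, and so on until only the first remains. Each step substitutes the last
output for the last input. What remains is the operator on $A$ given by
\[
h_1\longmapsto\sum z_{(1)}\,\beta(z_{(2)})\cdots\beta^{n-2}(z_{(n-1)})\,g
=\Pi_{n-1}(z)\,g,
\]
where we have used $\beta(g)=g$.
\end{proof}

Two consequences will be used repeatedly. By (i), $E_n$ has finite order, so
$\nu_n(t)$ has coefficients in $\overline\ZZ$. By (ii) and \eqref{X-power},
\begin{equation}
\label{linear-functional}
\nu_n(t)\text{ is the value at }X^{n-1}\text{ of an }
\FF[t^{\pm1}]\text{-linear functional independent of }n.
\end{equation}

\begin{proposition}
\label{Cauchy-prop}
Assume \eqref{almost-pivotal}, and let $p$ be a prime. Suppose either that
$\tau=\id$, or that $p=2$ and $\Tr(\tau)\ne0$. If $p$ does not divide $N$, then
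$p$ does not divide $d$.
\end{proposition}

\begin{proof}
Use the trivial grading, so that $X$ is left multiplication by $\R$. Since
$\R^N$ is unipotent, \eqref{linear-functional} gives a polynomial
$Q\in\FF[x]$ with
\[
\Tr(E_n)=Q(n)\qquad\text{for all }n\ge2\text{ with }n\equiv1\bmod N .
\]
These values are algebraic integers, so $Q$ has algebraic coefficients. Fix a
positive integer $D$ with $DQ\in\overline\ZZ[x]$.

We first claim that $Q(0)=1$. In both cases $\Tr(\tau)$ is a nonzero integer.
Let $q\equiv1\bmod N$ be a prime not dividing $D\Tr(\tau)$. The eigenvalues of
$E_q$ lie in $\overline\ZZ$, so Proposition~\ref{rotation-prop}(i) gives
\[
Q(q)^q=\Tr(E_q)^q\equiv\Tr(E_q^{\,q})=\Tr(\tau)^{q-1}\equiv1\pmod\qq .
\]
Hence $Q(0)\equiv Q(q)\equiv1\bmod\qq$. By Dirichlet's theorem there are
infinitely many such $q$, and the claim follows.

Since $p$ does not divide $N$, there are arbitrarily large powers $n=p^j$ with
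$n\equiv1\bmod N$. Choose one that is divisible by a higher power of $p$ than
$D$ is. Then
\[
\Tr(E_n)=Q(n)\equiv Q(0)=1\pmod\pp .
\]
On the other hand, $E_n$ has $p$-power order by
Proposition~\ref{rotation-prop}(i). All $d^{n-1}$ of its eigenvalues are
therefore congruent to $1$ modulo $\pp$. Thus $d^{n-1}\equiv1\bmod\pp$, and $p$
does not divide $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{gcd-theorem}}
\label{gcd-section}

We recall the statement.

\vskip.1in
\noindent
{\bf Theorem~\ref{gcd-theorem}.}
{\it Every odd prime dividing $d$ also divides $d/\gamma$. If $d$ is even, then
$d/\gamma$ is even or $4$ divides $d$. In particular, $p^2$ divides $d$ for
every prime $p$ that divides $\gamma$.}

\begin{proof}
Suppose the prime $p$ divides $d$ but not $\delta=d/\gamma$. We must show that
$p=2$ and that $4$ divides $d$.

By Proposition~\ref{Lagrange-prop}, $p$ does not divide $N(A)$, and neither $A$
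nor $A^*$ has a grouplike element of order $p$. Hence Lemma~\ref{tau-lemma}
applies to the factorization $\sigma=\tau\rho$ in \eqref{sigma-factorization}.
Form the Hopf algebra $\widehat A$ of Section~\ref{adjoining-subsection}. The
order $e$ of $\rho$ is prime to $p$. By Lemma~\ref{adjoining-lemma},
$\widehat A$ satisfies \eqref{almost-pivotal}, and its invariant $\delta$ is
still prime to $p$. So Proposition~\ref{Lagrange-prop}(ii) shows that $p$ does
not divide $N(\widehat A)$.

However, $p$ does divide $\dim\widehat A=ed$. Proposition~\ref{Cauchy-prop},
applied to $\widehat A$, therefore rules out $\tau=\id$. Thus $p=2$ by
Lemma~\ref{tau-lemma}(i), and the same proposition then forces
$e\Tr(\tau)=0$. Lemma~\ref{tau-lemma}(ii) now gives $d\equiv0\bmod4$.

The last assertion follows from the first two, since $d=\gamma\delta$.
\end{proof}

\begin{remark}
The proof shows that $d$ and $d/\gamma$ have exactly the same prime divisors
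whenever $\sigma$ has odd order. The same holds whenever $\sigma$ is
conjugation by a grouplike element, since then
Propositions~\ref{Lagrange-prop}(ii) and~\ref{Cauchy-prop} apply directly to
$A$.
\end{remark}

\begin{remark}
Consider a subalgebra $B\subseteq A$ whose augmentation ideal is nil and over
which $A$ is free, as for the Sylow subalgebras proposed in \cite[\S5]{GHR}. It
is shown there that $\dim B$ divides $\gamma$. By Theorem~\ref{gcd-theorem},
every odd prime dividing $\dim B$ then also divides the index $d/\dim B$. So in
characteristic zero, a nontrivial $B$ of odd dimension never has index coprime
to its dimension.
\end{remark}

In characteristic $p$, the group algebra of $\ZZ/p\ZZ$ has $d=\gamma=p$, so the
theorem fails at the prime $p$.

\begin{question}
\label{two-question}
In characteristic zero, is $d/\gamma$ even whenever $d$ is even? In
characteristic $p$, does every prime divisor of $d$ other than $p$ divide
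$d/\gamma$?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{graded-theorem}}
\label{graded-section}

In the notation of Section~1.1, the theorem reads as follows.

\vskip.1in
\noindent
{\bf Theorem~\ref{graded-theorem}.}
{\it For a graded $A$, one has
$H(t)=c\,t^{j_0}\Phi_{k_1}(t)\cdots\Phi_{k_r}(t)$ with all $k_i\ge2$.
Furthermore $c$ and $d$ have the same prime divisors.}
\vskip.1in

\subsection{The factorization}
Form $\widehat A$ with $\rho=\sigma$ and $\tau=\id$. This multiplies $H(t)$ and
$c$ by the same constant, so we may assume that \eqref{almost-pivotal} holds
with $\tau=\id$. The first step describes how $\nu_n(t)$ depends on $n$.

\begin{lemma}
\label{interpolation-lemma}
There are positive integers $M,b$ and a Laurent polynomial
$G\in\overline\QQ[t^{\pm1},s^{\pm1},x]$ such that
\[
(t^M-1)^b\,\nu_n(t)=G(t,t^n,n)
\qquad\text{for all }n\ge2\text{ with }n\equiv1\bmod N .
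\]
\end{lemma}

\begin{proof}
By Proposition~\ref{X-spectrum}, the distinct eigenvalues of $X$ have the form
$z_i=\zeta_it^{a_i}$, with $\zeta_i^N=1$. The nonzero roots of a difference
$z_i-z_j$ are roots of unity. So for a suitable $M$, all of these differences
are units in the ring
\[
\Lambda:=\FF\bigl[t^{\pm1},(t^M-1)^{-1}\bigr].
\]
By the Chinese remainder theorem, the projection $\pi_i$ onto the generalized
$z_i$-eigenspace is a polynomial in $X$ with coefficients in $\Lambda$. With
$m_i$ denoting the multiplicity of $z_i$, one has
\[
X^{n-1}=\sum_i\sum_{k=0}^{m_i-1}\binom{n-1}{k}\,z_i^{\,n-1-k}\,
(X-z_i)^k\,\pi_i .
\]
When $n\equiv1\bmod N$, one has $z_i^{\,n-1}=(t^n)^{a_i}t^{-a_i}$. Applying
\eqref{linear-functional} and clearing denominators gives a polynomial $G$ as
required, but with coefficients in $\FF$. Since $\nu_n(t)$ has algebraic
coefficients, we may replace $G$ by its image under any $\overline\QQ$-linear
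projection $\FF\to\overline\QQ$.
\end{proof}

Let $q\equiv1\bmod N$ be a prime, large enough that the coefficients of $G$ are
integral at $\qq$. Since $E_q^{\,q}=\id$, the trace of $E_q$ on each homogeneous
component of $A^{\otimes(q-1)}$ is congruent modulo $\qq$ to the dimension of
that component. Hence
\[
H(t)\,\nu_q(t)\equiv H(t)^q\equiv H(t^q)\pmod\qq .
\]
By Lemma~\ref{interpolation-lemma}, the Laurent polynomial
\[
\Psi(t,s):=(t^M-1)^bH(s)-H(t)\,G(t,s,0)
\]
therefore satisfies $\Psi(t,t^q)\equiv0\bmod\qq$.

For large $q$, the substitution $s=t^q$ keeps the monomials of $\Psi$ distinct.
So every coefficient of $\Psi$ vanishes modulo $\qq$ for infinitely many $q$,
and hence $\Psi=0$. Comparing coefficients of $s^{j_0}$ shows that $H(t)$
divides $c\,(t^M-1)^b$ in $\overline\QQ[t^{\pm1}]$.

Thus every nonzero root of $H(t)$ is a root of unity. Since $H(t)$ has integer
coefficients and $H(1)\ne0$, it is a monomial times a product of cyclotomic
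polynomials $\Phi_k$ with $k\ge2$. Each of these has constant term $1$, so the
monomial is $c\,t^{j_0}$.

\subsection{The prime divisors}
We return to an arbitrary graded $A$. Setting $t=1$ in the factorization shows
that $c$ divides $d$. Conversely, let $p$ be a prime not dividing $c$. We must
show that $p$ does not divide $d$.

By Proposition~\ref{Lagrange-prop}, neither $A$ nor $A^*$ has a grouplike
element of order $p$. Hence Lemma~\ref{tau-lemma} applies to the factorization
\eqref{sigma-factorization}. Replacing $A$ by $\widehat A$ multiplies $c$ and
$d$ by an integer prime to $p$. So we may assume that \eqref{almost-pivotal}
holds, with $\tau=\id$ if $p$ is odd. Proposition~\ref{Lagrange-prop}(i) shows
that $p$ does not divide $N$. Proposition~\ref{Cauchy-prop} then completes the
proof, once the case $p=2$ is disposed of by the following lemma.

\begin{lemma}
If \eqref{almost-pivotal} holds and $c$ is odd, then $\tau=\id$.
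\end{lemma}

\begin{proof}
Define polynomials in $\ZZ[t]$ by
\[
u(t):=\sum_j(\dim A_j)\,t^{j-j_0},\qquad
v(t):=\sum_j\Tr(\tau|_{A_j})\,t^{j-j_0}.
\]
They are congruent modulo $2$, so both have odd constant term.

Let $K$ be generated by the structure constants of $A$ and the coordinates of
$g$ in a homogeneous basis, and let $n$ be a power of $2$. The operators $E_n$
are defined over $K$. The multiplicities of the eigenvalue $-1$ for
$E_n^{\,n}=\tau^{\otimes(n-1)}$, on the various homogeneous components, are the
coefficients of $\frac12(u^{n-1}-v^{n-1})$. By
Lemma~\ref{arithmetic-lemma}(ii),
\[
[K_0:\QQ]\cdot(u^{n-1}-v^{n-1})\equiv0\pmod n .
\]

Fix $i\ge1$, and work in the finite ring $\ZZ[t]/(2^i,t^i)$. Its unit group is
a $2$-group containing $u$ and $v$. For all large enough $n$, one therefore has
both $u^n=v^n=1$ and $u^{n-1}=v^{n-1}$ in this ring, so that $u=v$ there. Since
$i$ is arbitrary, $u=v$ in $\ZZ[t]$. Setting $t=1$ gives $\Tr(\tau)=d$, and so
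the involution $\tau$ is the identity.
\end{proof}

This completes the proof of Theorem~\ref{graded-theorem}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem~\ref{squarefree-theorem} and
Corollary~\ref{critical-corollary}}
\label{squarefree-section}

The Hopf algebra structures on $\FF^d$ form a closed subvariety of the space of
$5$-tuples consisting of a product, unit, coproduct, counit and antipode. The
group $\GL_d$ acts on this affine variety. Its orbits are the isomorphism
classes, and its stabilizers are the automorphism groups.

\vskip.1in
\noindent
{\bf Theorem~\ref{squarefree-theorem}.}
{\it Assume that $d$ is square-free.
\begin{enumerate}
\item[(i)] One has $\gamma=1$.
\item[(ii)] Every $\ZZ$-grading of $A$ is trivial, and $A$ has no nonzero
nilpotent Hopf ideal.
\item[(iii)] The automorphism group of $A$ is finite, and the $\GL_d$-orbit of
$A$ is closed.
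\item[(iv)] If $A$ or $A^*$ has the Chevalley property, then $A$ is semisimple.
\end{enumerate}}

\begin{proof}
Assertion (i) is immediate from Theorem~\ref{gcd-theorem}.

(ii) For any grading, Theorem~\ref{graded-theorem} shows that every prime
divisor of $d$ divides $c$. As $d$ is square-free and $c\le d$, this forces
$c=d$. So $A$ lies in a single degree, which must be the degree $0$ of its
unit. If $I$ is a nilpotent Hopf ideal, then $\bigoplus_{j\ge0}I^j/I^{j+1}$ is
a graded Hopf algebra of dimension $d$. Its grading is trivial by what was just
shown, so $I=I^2$, and hence $I=0$.

(iii) The closure of the orbit of $A$ contains a closed orbit, say that of a
Hopf algebra $B$. If (iii) fails, then the orbit of $B$ has dimension less than
$d^2$, so the automorphism group of $B$ has positive dimension. This group is
the stabilizer of a point with affine orbit, so it is reductive by Matsushima's
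criterion \cite{Richardson}. It therefore contains a nontrivial torus. The
weight spaces of a nontrivial one-parameter subgroup of that torus give a
nontrivial grading of $B$, contradicting (ii).

(iv) If the Jacobson radical of $A$ or of $A^*$ is a Hopf ideal, then it is
zero by (ii). In characteristic zero, $A$ is semisimple if and only if $A^*$ is
\cite{LR}.
\end{proof}

By (i) and \cite[Thm.~1.1]{GHR}, the regular module of a Hopf algebra of
square-free dimension $d>1$ has critical group
$K(A)\cong(\ZZ/d\ZZ)^{\ell-1}$. This is the same formula as for a complex group
algebra.

For a general $A$-module $V$, recall that $L_V$ is the matrix of right
multiplication by $\dim V-[V]$ on $G_0(A)$, in the basis of simple modules.

\begin{proof}[Proof of Corollary~\ref{critical-corollary}]
Since $K(V)$ is finite, $L_V$ has nullity one. By \cite[\S3]{GHR}, its left and
right nullspaces are spanned by the vectors $\sss=(\dim S_i)_i$ and
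$\ppp=(\dim P_i)_i$, which satisfy $\sss^T\ppp=d$. The primitive positive
integer vectors in these nullspaces are $\sss$ and $\ppp/\gamma$. Their dot
product is $\delta$, so $L_V$ determines $\delta$. By
Theorem~\ref{gcd-theorem}, $\delta$ has the same odd prime divisors as $d$.

Finally, write $\det(xI-L_V)=x\prod_{i=1}^{\ell}(x-\lambda_i)$. Then
\cite[Thm.~1.2]{GHR} states that
$|\lambda_1\cdots\lambda_\ell|=\delta\cdot\#K(V)$, which is a nonzero multiple
of $\delta$.
\end{proof}

Theorem~\ref{squarefree-theorem} reduces Andruskiewitsch's question to either
one of the following two, neither of which mentions the factorization of $d$. A
semisimple Hopf algebra has $\gamma=1$, as its trivial module is projective.

\begin{question}
\label{gamma-question}
Does $\gamma=1$ imply that $A$ is semisimple?
\end{question}

\begin{question}
\label{stable-question}
Must a Hopf algebra with finite automorphism group and closed $\GL_d$-orbit be
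semisimple?
\end{question}

\end{document}
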